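\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,braket,hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Mapping a many-qubit state onto an oscillator with doubly exponential accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bjerrum, Andersen and Rabl map a qubit register onto a squeezed oscillator with two controlled displacements, but leave a residual entanglement that does not decrease with the size of the register. We show that $m$ additional, more weakly coupled qubits reduce the error to $4e^{-\pi 2^m/8}$, still with two interactions, down to a scale set by the non-orthogonality of the target states. With a third interaction, a Gottesman-Kitaev-Preskill (GKP) state of peak width $\Delta$ and envelope width $1/\kappa$ is prepared from the vacuum with any error $\eps$. We compile this protocol into a measurement-free circuit in which $O(\log\frac1{\kappa\Delta}+\log\log\frac1\eps)$ bounded-strength gates act on the oscillator, and we prove that this is optimal in all three parameters. Including qubit gates, the unitary circuit complexity of GKP states is $\Theta(\log\frac1{\kappa\Delta})$, even for errors smaller than any power of $\kappa\Delta$. The previous circuit of this size was heralded and had a polynomial error.
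\end{abstract}
\maketitle

\section{Introduction}

We give measurement-free protocols that write a state of a qubit register into an oscillator, with an error that falls doubly exponentially in the number of qubits. We use them to prepare approximate Gottesman-Kitaev-Preskill (GKP) states \cite{GKP}, and to determine, up to a constant factor, how many operations on the oscillator this task requires.

GKP states can be generated by phase estimation \cite{Terhal} or by sequences of controlled displacements with one qubit \cite{Hastrup21,Singh,Nguyen}, and they have been realized with ions and microwave cavities \cite{Fluhmann,Campagne}. Converters between an oscillator and a register were developed in \cite{Schmuser,Hastrup22,Liu}, and their energy cost is analysed in \cite{Furches}.

We set $[q,p]=i$ and write $g_w(x)=(\pi w^2)^{-1/4}e^{-x^2/(2w^2)}$, so that $g_1$ is the vacuum. The GKP state with logical amplitudes $|\alpha|^2+|\beta|^2=1$ is
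\begin{equation}
G(q)=\mathcal N\sum_{s\in\Z}c_s\,g_\Delta(q-s\sqrt\pi),\qquad
c_s=e^{-\pi\kappa^2s^2/2}\times\begin{cases}\alpha,& s\text{ even},\\ \beta,& s\text{ odd},\end{cases}
\label{eq:G}
\end{equation}
where $\mathcal N$ normalizes it. Throughout, $0<\kappa,\Delta\le1/2$, errors are trace distances, and $C$ denotes positive absolute constants that may change from line to line. For a target error $0<\eps\le1/16$ we abbreviate
\begin{equation}
\Lambda=\log_2\frac1{\kappa\Delta},\qquad \ell=\log_2\log_2\frac1\eps .
\end{equation}

Three earlier results are closest to ours. Bjerrum, Andersen and Rabl \cite{BAR} couple $N$ qubits to a squeezed oscillator through two time-independent interactions and obtain $\Delta\approx3.1\cdot2^{-N}$. Their output remains entangled with the qubits, which causes an infidelity of order $\kappa^2$ however large $N$ is. Brenner, Caha, Coiteux-Roy and Koenig \cite{Brenner} prepare the logical zero state with $O(\Lambda)$ bounded-strength gates on two oscillators and one qubit. Their protocol is heralded, with acceptance probability at least $1/10$, and its error bound is a sum of fixed powers of $\kappa$ and $\Delta$. They also show that unitary circuits need $\Omega(\Lambda)$ gates, but their unitary construction gives only combs with a rectangular envelope. Rudolph \emph{et al.} \cite{Rudolph} reach any error deterministically with a different, energy-preserving gate set, using a number of gates polynomial in $1/\kappa$, $1/\Delta$ and $1/\eps$.

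We prove three results. First, in the setting of \cite{BAR}, with a squeezed input and two interactions, $G$ can be prepared with any error $\eps\ge8e^{-1/(8\kappa^2)}$ using
\begin{equation}
\log_2(1/\Delta)+\tfrac32\,\ell+O(1)
\label{eq:qubits}
\end{equation}
qubits. The gain of 6~dB per qubit is thus kept, while the attainable error drops from a power of $\kappa$ to an exponentially small value. Second, three interactions and $O(\Lambda+\ell)$ qubits prepare $G$ from the vacuum with any error, which two interactions cannot do. Third, in the gate model of \cite{Brenner}, this last protocol is a unitary circuit on one oscillator with
\begin{equation}
T_{\rm osc}=O(\Lambda+\ell),\qquad T_{\rm qubit}=O(\Lambda+\ell\log\ell),
\label{eq:upper}
\end{equation}
where $T_{\rm osc}$ counts the gates that involve the oscillator and $T_{\rm qubit}$ counts all others. Conversely, every unitary circuit for the logical zero state, on any number of modes and qubits, has
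\begin{equation}
T_{\rm osc}\ge(\Lambda+\ell)/C-C .
\label{eq:lower}
\end{equation}
In particular, the optimal total size is $\Theta(\Lambda)$ whenever $\ell\log\ell=O(\Lambda)$, which includes errors as small as $\exp(-2^{\Lambda/\log_2\Lambda})$.

\subsection{Qudit quadratures and sampled wave functions}

Let $\K=\Z+\frac12$. A qudit of dimension $M=2^n$ has levels $\ket k$, with $k\in K_n=\{k\in\K:|k|<M/2\}$. Its quadratures and quantum Fourier transform (QFT) are
\begin{equation}
X_n=\sum_{k\in K_n}k\ket k\bra k,\qquad
F_n=\frac1{\sqrt M}\sum_{k,l\in K_n}e^{2\pi ikl/M}\ket l\bra k,\qquad Y_n=F_nX_nF_n^\dagger .
\end{equation}
These are the definitions of \cite{BAR}, except that our QFT is centred. We extend the labels to all of $\K$ by $\ket{k+M}=-\ket k$, and write $[k]$ for the element of $K_n$ congruent to $k$ modulo $M$.

For a Schwartz function $\varphi$ and a grid spacing $h$, define
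\begin{equation}
S_h\varphi=\sqrt h\sum_{k\in\K}\varphi(hk)\ket k,\qquad
\tau_h(\varphi)=\sqrt h\sum_{k\in\K\setminus K_n}|\varphi(hk)| .
\end{equation}
Let $\tilde\varphi(y)=(2\pi)^{-1/2}\int dx\,e^{-ixy}\varphi(x)$ and $h'=2\pi/(Mh)$. Poisson summation gives the exact relation (Appendix~\ref{app:sampling})
\begin{equation}
F_nS_{h'}\tilde\varphi=S_h\varphi .
\label{eq:poisson}
\end{equation}

The qudit can therefore stand in for a continuous mode with quadratures $x$ and $y=-i\partial_x$, as is familiar from digital simulations of oscillators \cite{Somma,Macridin,Lu}. Let $\Phi(x,q)$ be a Schwartz wave function of this mode and the oscillator. We let $S_h$ and the tilde act on the first argument, and in $\tau_h(\Phi)$ we replace the modulus by the $L^2$ norm in $q$. Then
\begin{equation}
\big\|e^{-ihX_np}S_h\Phi-S_he^{-ixp}\Phi\big\|\le2\tau_h(\Phi),\qquad
\big\|e^{ih'Y_nq}S_h\Phi-S_he^{iyq}\Phi\big\|\le2\tau_{h'}(\tilde\Phi).
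\label{eq:emulate}
\end{equation}
Indeed, the first difference is $\sqrt h\sum_k\ket k(e^{-ih[k]p}-e^{-ihkp})\Phi(hk,\cdot)$, and its terms with $k\in K_n$ vanish. The second bound follows in the same way after using Eq.~\eqref{eq:poisson}.

\subsubsection{Qubit realization}

On $n$ qubits, $X_n=-\sum_{j=1}^n2^{j-2}\sigma_z^{(j)}$, and $F_n$ is the standard QFT up to single-qubit phase gates. By an \emph{interaction} we mean a unitary $e^{irA}$, where $r$ is an oscillator quadrature and $A$ is a Hermitian operator on the qubits. In our protocols $A$ is a linear combination of the $\sigma_z^{(j)}$, possibly conjugated by a QFT. Each interaction is therefore one simultaneous controlled displacement, generated by a time-independent Hamiltonian. If $m$ less significant qubits are appended to $N$ qubits, then
\begin{equation}
X_{N+m}=2^mX_N+X_m,\qquad \ket k\ket j=\ket{2^mk+j}.
\end{equation}

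\section{The protocol}

Fix a period $P$ and put $\omega=2\pi/P$. We want to map an $N$-qubit state $\ket v=\sum_kv_k\ket k$ to the oscillator wave function
\begin{equation}
(Ev)(q)=g_{1/\kappa}(q)\sum_{k\in K_N}v_ke^{i\omega kq}.
\label{eq:E}
\end{equation}
Up to a fixed displacement, this is the map of \cite{BAR} with the input written in the Fourier basis. We choose $m\ge1$ and $0<\lambda<1$, and define
\begin{equation}
W=\frac1{\kappa\sqrt{1-\lambda}},\qquad\sigma=\frac{\sqrt\lambda}\kappa,\qquad\mu=\sqrt\lambda\,W,\qquad h=\frac P{2^N},\qquad h'=\frac\omega{2^m}.
\end{equation}
The steps are as follows.
\begin{enumerate}
\item The oscillator starts in the squeezed vacuum $g_W$.
\item We append $m$ qubits in the state proportional to $\sum_{j\in K_m}\gamma_j\ket j$, with $\gamma_j=\sqrt{h'}\,g_{1/\sigma}(h'j)$.
\item We apply $U_I=\exp[i\omega q(X_N+\lambda2^{-m}X_m)]$.
\item We apply $F_{N+m}$.
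\item We apply $U_D=\exp(-ihpX_{N+m})$.
\end{enumerate}
The new elements are the Gaussian state of the added qubits, their coupling in $U_I$ being reduced by the factor $\lambda$, and the matching width $W$.

Let $\gamma'_l=\sqrt h\,g_\mu(hl)$. \emph{For every $N$ and every input $v$, the final joint state is within distance}
\begin{equation}
\eps_{\rm map}\le2e^{-\xi}+2\exp\Big(-\frac{\pi^2(1-\lambda)4^m}{16\,\xi}\Big),\qquad\xi=\frac{\lambda\omega^2}{8\kappa^2},
\label{eq:map}
\end{equation}
\emph{of the normalized product of $\sum_{l\in K_{N+m}}\gamma'_l\ket l$ and $Ev$.} The input may be unknown or entangled with a reference system, since the derivation also holds for vector-valued $v_k$.

The derivation rests on the identity
\begin{equation}
g_\mu(x)\,g_{1/\kappa}(q+x)=g_W(q)\,g_\sigma(x+\lambda q),
\label{eq:bayes}
\end{equation}
which follows by completing the square, using $W^2=\mu^2+\kappa^{-2}$ and $\sigma^{-2}=\mu^{-2}+\kappa^2$. Consider $\Phi(x,q)=g_\mu(x)(Ev)(q+x)$, which the shift $e^{-ixp}$ would disentangle exactly. By Eq.~\eqref{eq:bayes}, its Fourier transform in $x$ is
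\begin{equation}
\tilde\Phi(y,q)=g_W(q)\sum_{k\in K_N}v_k\,g_{1/\sigma}(y-\omega k)\,e^{iq[\omega k+\lambda(y-\omega k)]}.
\end{equation}
We sample the $k$th term at $y=h'(2^mk+j)$, noting that $2^mk$ is an integer, and obtain
\begin{equation}
S_{h'}\tilde\Phi=g_W(q)\sum_{k\in K_N}\sum_{j\in\K}v_k\gamma_j\,e^{i\omega q(k+\lambda2^{-m}j)}\ket{2^mk+j}.
\label{eq:before}
\end{equation}
The terms with $j\in K_m$ are exactly the unnormalized state after step 3. By Eq.~\eqref{eq:poisson}, steps 4 and 5 map the full sum to
\begin{equation}
U_DS_h\Phi=\sum_{l\in\K}\gamma'_l\ket l\,(Ev)(q+hl-h[l]).
\label{eq:after}
\end{equation}
Here the terms with $l\in K_{N+m}$ are exactly the desired product state. The only errors are thus two Gaussian tails.

For a sequence $a$ on $\K$ associated with $n$ qubits, let $\|a\|_r$ be its Euclidean norm on the block $K_n+r2^n$. When $j$ runs over one block, the kets in Eq.~\eqref{eq:before} are orthonormal, so these terms have norm $\|\gamma\|_r$. Likewise, one block of Eq.~\eqref{eq:after} has norm $\|\gamma'\|_r\|Ev\|$. The trace distance between the normalized versions of two vectors $u,u'$ is at most $\|u-u'\|/\|u\|$. Hence
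\begin{equation}
\eps_{\rm map}\le\sum_{r\ne0}\frac{\|\gamma\|_r}{\|\gamma\|_0}+\sum_{r\ne0}\frac{\|\gamma'\|_r}{\|\gamma'\|_0}.
\end{equation}
In Appendix~\ref{app:sampling} we show that for $a_j\propto e^{-j^2/(2w^2)}$ such a sum is at most $2t$, provided that the edge value $t=e^{-4^n/(8w^2)}$ is at most $1/2$. The edge values of $\gamma$ and $\gamma'$ are the two exponentials in Eq.~\eqref{eq:map}. If either exceeds $1/2$, that bound is trivial, so it holds in all cases.

A convenient choice is $\lambda=2^m\kappa^2P^2/(4\pi)$, for which $\xi=\pi2^m/8$. As long as $\lambda\le3/4$, we have $W\le2/\kappa$ and
\begin{equation}
\eps_{\rm map}\le2e^{-\pi2^m/8}+2e^{-\pi(1-\lambda)2^m/2}\le4e^{-\pi2^m/8}.
\label{eq:simple}
\end{equation}

We now specialize to GKP states. Let $\eta=1+\kappa^2\Delta^2$. Completing the square in Eq.~\eqref{eq:G}, as in \cite{Matsuura}, gives
\begin{equation}
G(q)=\frac{\mathcal N e^{-\kappa^2q^2/(2\eta)}}{(\pi\Delta^2)^{1/4}}
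\sum_{s}c_se^{\pi\kappa^2s^2/2}\,e^{-(q-\eta s\sqrt\pi)^2/(2\eta\Delta^2)}.
\label{eq:pointwise}
\end{equation}
The sum has period $P=2\sqrt\pi\eta$ and Fourier coefficients $f_j\propto(\alpha+(-1)^j\beta)e^{-\pi\Delta^2j^2/(2\eta)}$, $j\in\Z$. We therefore run the protocol with this $P$, with $\kappa/\sqrt\eta$ in place of $\kappa$, and with $v_k\propto f_{k-1/2}$, and we end with the displacement $e^{-i\omega q/2}$. The truncation of the Fourier series is bounded in Appendix~\ref{app:G}. For $N\ge2$ and $\lambda=2^m\eta\kappa^2\le3/4$, the total error is
\begin{equation}
\eps_{\rm GKP}\le4e^{-\pi2^m/8}+2e^{-\pi\Delta^24^N/(8\eta)}.
\label{eq:gkp2}
\end{equation}
The smallest $m$ and $N$ that make each term at most $\eps/2$ give Eq.~\eqref{eq:qubits}. This $m$ satisfies $2^m<(16/\pi)\ln(8/\eps)$, so for $\eps\ge8e^{-1/(8\kappa^2)}$ we have $\lambda\le2\eta/\pi<3/4$, as required.

\subsection{Starting from the vacuum}
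\label{sec:three}

A third interaction removes both the squeezed input and the restriction on $\eps$. We use the standard swap of two continuous modes by three shears. Applying $e^{-ixp}$, $e^{iyq}$ and $e^{-ixp}$ in turn gives
\begin{equation}
\varphi(x)\psi(q)\;\to\;\varphi(x)\psi(q-x)\;\to\;\varphi(x+q)\psi(-x)\;\to\;\psi(-x)\varphi(q).
\end{equation}
The qudit version is $U_S=e^{-ihX_np}\,e^{ih'Y_nq}\,e^{-ihX_np}$. Write $\psi_-(x)=\psi(-x)$. Using Eq.~\eqref{eq:emulate} once for each arrow, we find for all normalized Schwartz functions $\varphi,\psi$ that
\begin{equation}
\big\|U_S(S_h\varphi\otimes\psi)-S_h\psi_-\otimes\varphi\big\|\le2\tau_h(\varphi)+2\tau_{h'}(\sqrt\varrho)+2\tau_h(\psi),
\label{eq:swap}
\end{equation}
where $\varrho(y)=\int dp\,|\tilde\varphi(y+p)|^2|\tilde\psi(p)|^2$.

Take $\varphi=G$ and $\psi=g_1$, and let $Q=C_0\ln\frac1{\kappa\Delta\eps}$. We call a quantity \emph{negligible} if it is at most $(Q/\kappa\Delta)^Ce^{-Q/C}$, with $C$ independent of $C_0$. For a sufficiently large constant $C_0$, any fixed number of negligible terms sum to less than $\eps$. Let $L$ be the smallest power of two that is at least $\sqrt Q/\Delta$. Let $M/L$ be the smallest power of two that is at least $C_1\sqrt Q/\kappa$, with an absolute constant $C_1\ge2$ fixed in Appendix~\ref{app:register}. With $h=\sqrt\pi/L$ we then have
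\begin{equation}
\frac{hM}2\ge\frac{\sqrt Q}\kappa,\qquad\frac{h'M}2\ge\frac{\sqrt Q}\Delta,\qquad n=\Lambda+\log_2Q+O(1)=O(\Lambda+\ell).
\label{eq:grid}
\end{equation}
By the decay bounds \eqref{eq:decay} in Appendix~\ref{app:G}, all three terms in Eq.~\eqref{eq:swap} are negligible. Comparison with the integral gives $h\sum_{k\in\K}g_1(hk)^2\ge1-1/L$. Since $\|S_hG\|$ differs negligibly from $\|S_hg_1\|$ by Eq.~\eqref{eq:swap}, we get $\|S_hG\|\ge1/2$.

Thus, \emph{if the register starts in the normalized state $S_hG$ and the oscillator in the vacuum, then $U_S$ prepares $G$ with negligible error}, and in particular with error at most $\eps$.

\subsection{Implementation with bounded-strength gates}
\label{sec:gates}

We adopt the model of \cite{Brenner}. Modes start in the vacuum and qubits in $\ket0$. The qubit gates are arbitrary one- and two-qubit unitaries. The oscillator gates are one- and two-mode Gaussian unitaries, displacements, and displacements controlled by one qubit, all with generators whose coefficients are bounded by a constant.

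\paragraph*{Interactions.} Let $V$ be the squeezer with $VpV^\dagger=2p$ and $VqV^\dagger=q/2$. Then $e^{i2^j\theta p\sigma_z}=V^je^{i\theta p\sigma_z}V^{-j}$. In the product over the qubits, adjacent powers of $V$ cancel up to a single factor, so $e^{-ihX_np}$ costs $O(n)$ gates. The same holds for $e^{ih'X_nq}$, with $V^{-1}$ in place of $V$. Squeezers are used in this way in \cite{Brenner,Furches}.

\paragraph*{Fourier transform.} The QFT can be performed exactly with $O(n)$ gates by using the oscillator as a bus. We adapt an idea from qubus computation \cite{Brown} to bounded strength. Let $b_j=\ket1\bra1$ on qubit $j$.
\begin{enumerate}
\item Apply $\exp(-ip\sum_j2^{j-1}b_j)$.
\item For $j=n,\dots,1$, apply $e^{i2^{j-1}pb_j}$, then a Hadamard gate on qubit $j$, then $e^{2\pi i2^{-j}qb_j}$.
\item Apply $\exp(-2\pi iq\sum_j2^{-j}b_j)$ and reverse the order of the qubits.
\end{enumerate}
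Suppose the oscillator starts at position $q_0$. At the last gate of round $j$, its position is $q_0+\sum_{i<j}2^{i-1}b_i$. This gate therefore applies all controlled phases of the standard QFT circuit between qubit $j$ and the qubits below it, together with the phase $e^{2\pi i2^{-j}q_0b_j}$. After the last round the position is $q_0$ again, and step 3 cancels the extra phases. The circuit thus equals the QFT tensored with the identity on the oscillator. Round $j$ consists of bounded-strength gates conjugated by $V^j$, so the squeezers again cancel up to $O(n)$ factors.

\paragraph*{Register state.} In Appendix~\ref{app:register} we prepare the normalized state $S_hG$ unitarily and with negligible error, leaving the oscillator in the vacuum. This takes $O(n)$ oscillator gates and $O(n+\log Q\log\log Q)$ qubit gates.

Since $\log Q=O(\max\{\log\Lambda,\ell\})$, the three counts together with Eq.~\eqref{eq:grid} prove Eq.~\eqref{eq:upper}. The number of qubits, including work qubits, obeys the same bound as $T_{\rm qubit}$.

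\section{Discussion}

The output of \cite{BAR} is a mixture of states whose envelopes are offset uniformly over one period. An offset $x$ costs an infidelity $\kappa^2x^2/2$ to leading order, which averages to $\kappa^2P^2/24$. For $P=2\sqrt\pi$ and $\kappa=0.2$ (14~dB), this is about $2\times10^{-2}$. With $m=4$, Eq.~\eqref{eq:simple} has $\lambda=0.64$ and gives $\eps_{\rm map}<4\times10^{-3}$. This is a distance between pure states, so the infidelity with the state \eqref{eq:E} is below $1.6\times10^{-5}$. The price is four more qubits and 4.4~dB more input squeezing.

The map \eqref{eq:E} cannot be made exact. The orthogonal inputs $\ket k$ and $\ket{k+1}$ have images with overlap $e^{-\omega^2/(4\kappa^2)}$. Any unitary meant to leave the register in a fixed state must therefore have a worst-case error of at least half this value. For $\lambda\to1$ and sufficiently large $m$, the exponent in Eq.~\eqref{eq:map} approaches $\omega^2/(8\kappa^2)$, within a factor of two of this limit.

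Both interaction counts are minimal. One interaction turns a Gaussian input into a mixture of Gaussian states. Their Wigner functions are non-negative, whereas that of $G$ is not \cite{Hudson}, so the error cannot be made arbitrarily small.

Next, suppose that two interactions $e^{ir_1A}$ and $e^{ir_2B}$, with arbitrary register gates, take the vacuum to a state of fidelity $\mathcal F$ with $G$. The joint state before the second interaction then has overlap $\sqrt{\mathcal F}$ with $e^{-ir_2B}(\chi\otimes G)$, for some register state $\chi$. Perform heterodyne detection on both states and keep the component along $r_1$. In the first state the outcome is a standard normal variable, because the first interaction commutes with $r_1$. In the second state the oscillator is a mixture of displaced copies of $G$, so by Eq.~\eqref{eq:husimi} below the outcome has density at most $C\max(\kappa,\Delta)$. Fidelity cannot decrease under a measurement, and hence
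\begin{equation}
\mathcal F\le C\max(\kappa,\Delta),
\end{equation}
whatever the size of the register.

The lower bound \eqref{eq:lower} is proved in Appendix~\ref{app:lower}. Its $\Lambda$ term is due to \cite{Brenner}, whose state differs from our logical zero by a fixed squeezing. The $\ell$ term comes from counting zeros of the Bargmann function, a known measure of non-Gaussianity \cite{Chabaud}. A good approximation to $G$ must reproduce a large patch of a two-dimensional lattice of zeros, and a short circuit cannot create that many.

Our results concern ideal gates with exactly specified real parameters. We have not analysed decoherence or miscalibrated couplings, and compiling into a finite gate set would add factors that depend on $\log(1/\eps)$. We also use a growing register, whereas \cite{Brenner} uses one qubit and a second oscillator. Finally, when $\ell\log\ell$ is much larger than $\Lambda$, our bounds on the \emph{total} size differ by a factor of up to $\log\ell$. This factor comes from squaring one integer, and we do not know whether it can be removed.

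\section{Conclusions}

We have shown that the residual entanglement in the two-interaction map of \cite{BAR} is suppressed doubly exponentially by a few weakly coupled qubits, and that three interactions prepare GKP states from the vacuum with any accuracy. The optimal number of bounded-strength oscillator gates for this task is $\Theta(\log\frac1{\kappa\Delta}+\log\log\frac1\eps)$. The logarithmic circuit size of \cite{Brenner} is attained without measurements or heralding, and with an error smaller than any power of $\kappa\Delta$.

\section{Appendix}

\subsection{Sampled wave functions}
\label{app:sampling}

The formula $\bra lF_n^\dagger\ket k=M^{-1/2}e^{-2\pi ikl/M}$ holds for all $k\in\K$, because both sides change sign under $k\to k+M$. Poisson summation over the shifted lattice $h\K$ gives, for $l\in K_n$,
\begin{equation}
\bra lF_n^\dagger S_h\varphi=\sqrt{\frac hM}\sum_{k\in\K}\varphi(hk)e^{-i(hk)(h'l)}
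=\sqrt{h'}\sum_{r\in\Z}(-1)^r\tilde\varphi\big(h'(l+rM)\big)=\bra lS_{h'}\tilde\varphi .
\end{equation}
This is Eq.~\eqref{eq:poisson}.

Now let $a_j=e^{-j^2/(2w^2)}$ and $t=e^{-M^2/(8w^2)}\le1/2$. For $j>0$ and integers $i\ge0$ we have $a_{j+iM/2}\le t^{i^2}a_j$. The block $r\ge1$ consists of the translates of the positive half of $K_n$ with $i=2r-1$ and $i=2r$. Therefore
\begin{equation}
\|a\|_{\pm r}^2\le\tfrac12\big(t^{2(2r-1)^2}+t^{8r^2}\big)\|a\|_0^2\le\tfrac{65}{128}\,t^{2(2r-1)^2}\|a\|_0^2 .
\end{equation}
Summing the square roots gives $\sum_{r\ne0}\|a\|_r\le2t\|a\|_0$.

\subsection{Estimates for GKP states}
\label{app:G}

The peaks in Eq.~\eqref{eq:G} have the Gram matrix $e^{-\pi(s-s')^2/(4\Delta^2)}$, whose off-diagonal row sums are below $0.1$. Hence $\mathcal N=\Theta(1/\|c\|)=\Theta(\sqrt\kappa)$, uniformly in $\alpha$ and $\beta$.

The sum in Eq.~\eqref{eq:pointwise} is bounded by a constant. Also, $|\tilde G|\le\mathcal N g_{1/\Delta}\sum_s|c_s|$. Convolving $|\tilde G|^2$ with the vacuum distribution to obtain $\varrho$, we find
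\begin{equation}
|G(x)|\le C\sqrt{\kappa/\Delta}\;e^{-\kappa^2x^2/3},\qquad
\sqrt{\varrho(y)}\le C\sqrt{\Delta/\kappa}\;e^{-\Delta^2y^2/3}.
\label{eq:decay}
\end{equation}

The coherent state centred at $(q,p)$ and the peak centred at $x$ have an overlap of modulus
\begin{equation}
\sqrt{\frac{2\Delta}{1+\Delta^2}}\,\exp\Big(-\frac{(q-x)^2+\Delta^2p^2}{2(1+\Delta^2)}\Big).
\end{equation}
We sum over $x=s\sqrt\pi$ with weights $\mathcal N e^{-\kappa^2x^2/2}$ and complete the square in $x$. The remaining lattice sum is bounded by a constant, so the heterodyne density of $G$ obeys
\begin{equation}
H(q,p)\le C\kappa\Delta\,e^{-(\kappa^2q^2+\Delta^2p^2)/2}.
\label{eq:husimi}
\end{equation}
Its integral along any line is at most $C\kappa\Delta/\min(\kappa,\Delta)=C\max(\kappa,\Delta)$.

Finally, we bound the truncation in Eq.~\eqref{eq:gkp2}. The omitted Fourier indices are $j+2^{N-1}$ for $j\ge0$, and $j-2^{N-1}$ for $j<0$. For $N\ge2$ these shifts preserve parity, so each omitted coefficient has modulus at most $t|f_j|$, with $t=e^{-\pi\Delta^24^N/(8\eta)}$. The functions $g_{\sqrt\eta/\kappa}(q)e^{i\omega jq}$ have the Gram matrix $e^{-\pi(j-j')^2/(4\eta\kappa^2)}$, whose off-diagonal row sums are below $0.11$. The omitted part of $G$ thus has norm at most $\sqrt{1.11/0.89}\,t\le2t$.

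\subsection{Preparation of the register}
\label{app:register}

We first build a circuit that yields the required state when certain auxiliary qubits are found in $\ket0$, an event whose probability is at least an absolute constant. Exact amplitude amplification \cite{BHMT} turns a circuit with known success probability $a$ into a unitary one that outputs the normalized successful branch. It uses the circuit, its inverse and two reflections $O(a^{-1/2})$ times. The oscillator enters only through the QFT of Sec.~\ref{sec:gates}, which acts on it as the identity. The reflections therefore involve only qubits, and their cost is linear in the number of qubits. It thus suffices to count the gates of the postselected circuit.

\paragraph*{Narrow Gaussians.} We use rejection sampling from an exponential distribution, as is done classically in \cite{Canonne}; related quantum constructions are given in \cite{Lemieux,Kuklinski}. Let $1\le w\le2\sqrt Q$ and $0\le\delta\le1$, and let $2^b$ be the smallest power of two that is at least $w\sqrt Q$. Let $t(u)$ be either $0$ or $\lfloor u/L\rfloor$, where in the second case we assume $L\ge2w$. We prepare, exactly, the state with amplitudes proportional to
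\begin{equation}
e^{t(u)}e^{-(u+\delta)^2/(2w^2)}\;\propto\;
e^{t(u)-u(u_0+\delta)/w^2}\cdot e^{-(u-u_0)^2/(2w^2)},\qquad u=0,\dots,2^b-1,
\label{eq:seed}
\end{equation}
where $u_0=\lceil w\rceil$.

The exponent of the first factor on the right is linear in the bits of $u$, so this factor describes a product state. To impose the second factor, we compute the bits $z_i$ of $(u-u_0)^2$. For each $i$ we multiply the amplitude by $e^{-2^iz_i/(2w^2)}$, through a controlled rotation of a postselected qubit, and then we uncompute the $z_i$. Multiplication of $b$-bit integers has Boolean circuits of size $O(b\log b)$ \cite{Harvey}, so the cost is $O(\log Q\log\log Q)$ qubit gates.

The first factor lies between $e^{-3u/w}$ and $e^{-u/(2w)}$. The product state therefore has a constant fraction of its weight on $u\le w$, where the second factor is at least $e^{-2}$. The success probability is thus bounded below.

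A two-sided Gaussian is assembled from two halves with $t=0$, selected by a sign qubit whose amplitudes restore their relative weight. On the half-integers both halves have $\delta=1/2$, and on the integers they have $\delta=0$ and $\delta=1$. The success probability is at least the smaller of those of the halves, and the omitted tails are negligible.

\paragraph*{The envelope.} We need the Gaussian on $s\in\Z$ of width $w_e=1/(\sqrt\pi\kappa)>1$. If $w_e\le\sqrt Q$, we use the construction above. Otherwise we Fourier transform a narrow Gaussian, as in \cite{Yang}. Choose a power of two $M_e$ such that $w'=M_e/(2\pi w_e)$ lies in $[\sqrt Q,2\sqrt Q)$. Prepare the Gaussian of width $w'$ on the half-integers in a register of dimension $M_e$; it fits because $2^b<2w'\sqrt Q<M_e/2$. Multiply by $e^{-i\pi k/M_e}$ and apply the QFT. By Eq.~\eqref{eq:poisson} with $h=1$, the result is the Gaussian of width $w_e$ in $s=k-1/2$, up to negligible tails.

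In both cases $|s|\le C\sqrt Q/\kappa$. We then apply the contraction ${\rm diag}(\alpha,\beta)$ to the parity bit of $s$, which gives the amplitudes $c_s$. This succeeds with probability bounded below, since each parity carries a constant fraction of the weight.

\paragraph*{Adding the peaks.} Put $w=\Delta/h$, so that $\sqrt{Q/\pi}\le w<2\sqrt{Q/\pi}$ and $L\ge2w$. Let $d_u=e^{-(u+1/2)^2/(2w^2)}$, and let $\Pi\ket k=\ket{-k}$ be the flip of all qubits. Since $c_{-s}=c_s$,
\begin{equation}
S_hG=\frac{\mathcal N}{(\pi w^2)^{1/4}}(1+\Pi)\ket R,\qquad
\ket R=\sum_{s\in\Z}\sum_{u\ge0}c_sd_u\ket{sL+u+\tfrac12}.
\label{eq:half}
\end{equation}
For very small $\eps$, neighbouring peaks overlap at the required precision, so their amplitudes must be added coherently.

We prepare the envelope and the state \eqref{eq:seed} with amplitudes $d_ue^{t}$, where $u=tL+u'$ and $0\le u'<L$. We add $t$ to $s$ and read the pair $(s+t,u')$ as the label $(s+t)L+u'+1/2$. For a sufficiently large $C_1$, all these labels lie in $K_n$. Next we project the bits of $t$ on the product state proportional to $\sum_te^{-t}\ket t$. This cancels the factor $e^t$ and sums over $t$. Finally we apply $(1+\Pi)/2$, using one postselected control qubit. These steps cost $O(n)$ gates.

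Up to a negligible error and a factor bounded below, the successful branch is $(1+\Pi)\ket R/(\|c\|\,\|de^t\|)$. From $t\le u/(2w)$ we get $\|de^t\|\le C\sqrt w$. From Eq.~\eqref{eq:half}, $\|S_hG\|\ge1/2$ and $\mathcal N\le C/\|c\|$, we get $\|(1+\Pi)\ket R\|\ge\|c\|\sqrt w/C$. The overall success probability is therefore bounded below, and the normalized output differs negligibly from the normalized $S_hG$.

\subsection{Lower bound on the number of oscillator gates}
\label{app:lower}

Let a circuit with $T$ oscillator gates prepare the state $G$ with $\alpha=1$, $\beta=0$ in its first mode, with error $\eps\le1/16$. We expand every controlled displacement into its two branches and commute all displacements to the end. The final state becomes
\begin{equation}
\ket\Psi=\sum_{i=1}^{J}\ket{\chi_i}\otimes D(\delta_i)\ket g,\qquad J\le2^T,\quad\|\chi_i\|\le1,\quad|\delta_i|\le e^{C(T+1)}.
\label{eq:branches}
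\end{equation}
Here the $\chi_i$ are qubit vectors, $D$ is the multimode displacement operator, and $\ket g$ is a centred pure Gaussian state common to all branches. Each gate has a symplectic matrix of bounded norm, which gives the bound on $\delta_i$ and a bound $e^{C(T+1)}$ on the covariance matrix of $\ket g$.

\paragraph*{Dependence on $\kappa$ and $\Delta$.} This is the energy argument of \cite{Brenner}. By Eq.~\eqref{eq:branches} and the triangle inequality, the first mode has mean photon number at most $e^{C(T+1)}$. By Markov's inequality, its heterodyne outcome lies in a disc of area $e^{C(T+1)}$ with probability at least $1/2$. For $G$, this probability is at most $C\kappa\Delta\,e^{C(T+1)}$ by Eq.~\eqref{eq:husimi}. The two probabilities differ by at most $1/16$, so
\begin{equation}
\Lambda\le C(T+1).
\label{eq:lam}
\end{equation}

\paragraph*{Dependence on $\eps$.} Imagine heterodyning all other modes and measuring all qubits. The conditional states of the first mode are pure and average to the output state. One of them, $\psi$, therefore has fidelity at least $1-\eps$ with $G$, so that $\|\psi-G\|\le\sqrt{2\eps}$ for a suitable phase. The Bargmann function $\mathcal B\psi(z)=\sum_j\psi_jz^j/\sqrt{j!}$, built from the Fock amplitudes $\psi_j$, then satisfies
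\begin{equation}
|\mathcal B\psi(z)-\mathcal BG(z)|\le\sqrt{2\eps}\,e^{|z|^2/2}.
\label{eq:close}
\end{equation}

The multimode Bargmann function of $\ket g$ is proportional to $e^{\mathbf z^T\Gamma\mathbf z/2}$, with $\|\Gamma\|<1$. The displacement $D(\delta)$ multiplies it by a constant times $e^{(\delta-\Gamma\bar\delta)^T\mathbf z}$. Heterodyne detection fixes all variables but the first. Hence
\begin{equation}
\mathcal B\psi(z)=e^{\Gamma_{11}z^2/2+b_0z}\sum_{i=1}^Ja_ie^{b_iz},\qquad|b_i|\le2|\delta_i|\quad(i\ge1).
\end{equation}
Tijdeman's theorem \cite{Tijdeman} states that a sum $\sum_{i=1}^Ja_ie^{b_iz}$ that is not identically zero has at most $3(J-1)+4r\max_i|b_i|$ zeros in a disc of radius $r$. So $\mathcal B\psi$ has at most $(1+r)e^{C(T+1)}$ zeros in $|z|\le r$.

For the target, we use $\mathcal BG(z)=\pi^{-1/4}\int dq\,G(q)e^{-z^2/2+\sqrt2zq-q^2/2}$ and obtain
\begin{equation}
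\mathcal BG(z)=\mathcal N\sqrt{\frac{2\Delta}{1+\Delta^2}}\;e^{-\frac{1-\Delta^2}{2(1+\Delta^2)}z^2}\,\vartheta(\zeta),\qquad
\vartheta(\zeta)=\sum_{s\in\Z}e^{-2\pi\nu s^2+s\zeta},
\end{equation}
with $\zeta=2\sqrt{2\pi}\,z/(1+\Delta^2)$ and $\nu=\kappa^2+(1+\Delta^2)^{-1}\in[\frac45,\frac54]$. By the Jacobi triple product, the zeros of $\vartheta$ are $\zeta=2\pi\nu j+i\pi j'$, with $j$ and $j'$ odd integers. The closed unit discs around these zeros are disjoint. The function $|\vartheta(\zeta)|e^{-({\rm Re}\,\zeta)^2/(8\pi\nu)}$ has the periods $4\pi\nu$ and $2\pi i$. Since $\nu$ ranges over a compact interval, it follows that $|\vartheta|\ge1/C$ on the boundaries of all these discs.

The region $|z|\le r$ contains at least $r^2/C-C$ of the discs, and on their boundaries
\begin{equation}
|\mathcal BG(z)|\ge\sqrt{\kappa\Delta}\,e^{-r^2/2}/C .
\label{eq:circles}
\end{equation}
Set $r^2=\frac12\ln(\kappa\Delta/\eps)-C_2$, with a sufficiently large absolute constant $C_2$. If this is not positive, then $\ell\le C\Lambda$, and Eq.~\eqref{eq:lam} already gives the claim. Otherwise, the bound \eqref{eq:circles} exceeds the bound \eqref{eq:close} on these boundaries, and by Rouch\'e's theorem $\mathcal B\psi$ has a zero in each of the discs. Therefore
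\begin{equation}
r^2/C-C\le(1+r)e^{C(T+1)},
\end{equation}
so that $r\le e^{C(T+1)}$. Together with Eq.~\eqref{eq:lam}, this gives $\ln(1/\eps)\le e^{C(T+1)}$, that is, $\ell\le C(T+1)$. Adding the two bounds proves Eq.~\eqref{eq:lower}.

\end{document}
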